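\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hnq}{H_{n,q}}

\title{Lazy cop number of the $n$-dimensional hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Lazy Cops and Robbers, only one cop may move in each round.
We prove that the number of cops needed to win this game on the $n$-dimensional hypercube is $\Theta(2^{n}/n^{3/2})$.
This removes the polynomial gap between the upper bound $O(2^{n}\log n/n^{3/2})$ (Offner and Ojakian, AJC 2014)
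and the lower bound $\Omega(2^{n}/n^{5/2+\varepsilon})$ (Bal, Bonato, Kinnersley, and Pra{\l}at, CPC 2015).
The result extends to Hamming graphs over any fixed alphabet and to any fixed number of moving cops.
For the lower bound, we assign one large region to every placement of the cops, as in a bramble of maximum components.
We then use Talagrand's isoperimetric inequality to show that the robber can walk from any region to any other while being chased.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For integers $n \ge 1$ and $q \ge 2$, the \emph{Hamming graph} $\Hnq$ is the Cartesian product of $n$ complete graphs of order $q$.
Our main interest is the \emph{hypercube} $Q_{n} = H_{n,2}$.

We consider the version of Cops and Robbers in which at most $m$ cops move in each round,
and we write $c_{m}(G)$ for the number of cops needed to catch the robber on a graph $G$.
The number $c_{1}(G)$ is called the \emph{lazy cop number} of $G$.
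When all cops may move, $\lceil (n+1)/2 \rceil$ of them suffice on $Q_{n}$~\cite{MaamounM87}.
Offner and Ojakian~\cite{OffnerO14} introduced the restriction on the number of moving cops and proved that
$2^{\lfloor \sqrt{n}/20 \rfloor} \le c_{1}(Q_{n}) = O(2^{n} \log n / n^{3/2})$.
Bal et al.~\cite{BalBKP15} raised the lower bound to $\Omega(2^{n}/n^{5/2+\varepsilon})$ for every $\varepsilon > 0$,
which left the order of $c_{1}(Q_{n})$ undetermined by a factor of more than $n$.
Sim et al.~\cite{SimTW17} extended this line of work to Hamming graphs,
and Babu et al.~\cite{BabuJMRS26} recently announced improved bounds for these graphs.

We determine the order of $c_{1}(Q_{n})$, and more generally that of $c_{m}(\Hnq)$.

\begin{theorem}
\label{thm:main}
For all fixed $q \ge 2$ and $m \ge 1$, we have $c_{m}(\Hnq) = \Theta(q^{n}/n^{3/2})$.
In particular, the lazy cop number of $Q_{n}$ is $\Theta(2^{n}/n^{3/2})$.
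\end{theorem}
\noindent
Our contribution is the lower bound, which to our knowledge is new for every $q$ and $m$.
The upper bound follows from the layer-by-layer strategy of~\cite{OffnerO14} with an economical choice of dominating sets.
We include its proof for completeness and claim no priority for it.

\subsection{Lazy cops and brambles}

The game is played with full information on a finite connected graph $G$.
First the cops choose their vertices, which need not be distinct, and then the robber chooses his.
In each \emph{round}, at most $m$ cops move along one edge each, after which the robber moves along one edge or stays.
The cops win if one of them ever occupies the vertex of the robber.
The least number of cops with a winning strategy is $c_{m}(G)$.
Since $c_{m}(G) \le c_{1}(G)$, Theorem~\ref{thm:main} amounts to the two bounds
\begin{align}
  c_{m}(\Hnq) &= \Omega(q^{n}/n^{3/2}), \label{eq:lb} \\
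  c_{1}(\Hnq) &= O(q^{n}/n^{3/2}). \label{eq:ub}
\end{align}

A \emph{bramble} is a family of connected vertex sets in which any two members \emph{touch}, meaning that their union is connected.
Seymour and Thomas~\cite{SeymourT93} characterized treewidth by brambles and by a game with an arbitrarily fast robber,
who survives by running from one member of a bramble to another.
The treewidth of $Q_{n}$ is $\Theta(2^{n}/\sqrt{n})$~\cite{ChandranK06}, and a cop controls the $n+1$ vertices of its closed neighborhood.
Theorem~\ref{thm:main} thus says that, up to a constant factor,
lazy cops need to control as many vertices against a slow robber as are needed against an arbitrarily fast one.

\subsection{Overview of the proof}
\label{sec:overview}

The robber of Bal et al.~\cite{BalBKP15} is guided by a potential, which is a sum over all cops of a weight depending on the distance.
We use such a potential only for the polynomially many cops that have moved recently.
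The other cops are treated as a fixed obstacle.

To deal with the obstacle, we adapt the method by which Gima et al.~\cite{GimaMOO26} determined the treewidth of the square toroidal grid.
They select a maximum component after the removal of each small vertex set,
and they use isoperimetric inequalities to prove that the selected components touch.
(Large components and isoperimetry also appear in work on the arbitrarily fast robber~\cite{Mehrabian12,KinnersleyT22}.)
We likewise select one large region for each small obstacle.
However, connectedness and touching are too weak for a slow robber.
For example, one cop following him at distance~$2$ in $Q_{n}$ can forbid two coordinates forever.
We therefore need routes between the regions that are short and offer a choice at every step.
The proof has two parts.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item In Section~\ref{sec:iso}, we select the regions so that, from every vertex of a region, every large target can be reached in $O(n^{3/2})$ steps.
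  Each step is either \emph{wide}, with about $n^{2/5}$ choices, or \emph{narrow}, with a large constant number of choices.
  Every narrow step is preceded by a wide one.

  \item In Section~\ref{sec:lower}, we show that a wide step lets the robber shake off all but a constant number of the recently moved cops.
  Consequently, they cannot block the narrow step that follows.
\end{itemize}
The robber then survives by walking, again and again, to the region selected for the current placement of the cops.
The upper bound is proved in Section~\ref{sec:upper}.

\section{Preliminaries}
\label{sec:pre}

We take $V = \{0, \dots, q-1\}^{n}$ as the vertex set of $\Hnq$.
The distance $\dist(u,v)$ is the number of coordinates in which $u$ and $v$ differ, and every vertex has degree $\Delta = (q-1)n$.
We write $N(v)$ for the set of neighbors of $v$, and $N[X]$ for the set of vertices at distance at most~$1$ from a set $X$.
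We say that $X$ \emph{dominates} every subset of $N[X]$.
For $A \subseteq V$ and $v \in V$, let $\out_{A}(v) = |N(v) \setminus A|$.

We rely on two known inequalities.

\begin{theorem}[Talagrand~\cite{Talagrand93}]
\label{thm:talagrand}
There is an absolute constant $\kappa > 0$ such that, for every $n$ and every $A \subseteq V(Q_{n})$ with $\alpha = |A|/2^{n} \in (0,1)$,
\[
  \frac{1}{2^{n}} \sum_{v \in A} \sqrt{\out_{A}(v)} \ge \kappa \, \alpha(1-\alpha) \sqrt{\ln \frac{1}{\alpha(1-\alpha)}}.
\]
\end{theorem}

\begin{theorem}[Small-set expansion; see {\cite[Chapter~10]{ODonnell14}}]
\label{thm:sse}
For every $q \ge 2$ and $\rho \in [0,1)$, there is $\sigma > 0$ such that the following holds for all $n$.
Let $x \in V$ be uniformly random.
Obtain $y$ from $x$ by treating the coordinates independently, keeping each with probability $\rho$ and otherwise resampling it uniformly from $\{0,\dots,q-1\}$.
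Then $\Pr[x \in A \text{ and } y \in A] \le (|A|/q^{n})^{1+\sigma}$ for every $A \subseteq V$.
\end{theorem}

Theorem~\ref{thm:sse} is the $(p,2)$-hypercontractive inequality with noise parameter $\sqrt{\rho}$, applied to the indicator function of $A$.
Here $p < 2$ depends only on $q$ and $\rho$, and $1+\sigma = 2/p$.
It serves only to pass from $q = 2$ to larger $q$.

From now on, $q$ and $m$ are fixed. We set
\[
  \lambda = n^{1/5}, \quad
  K = 90(q-1)(m+2), \quad
  L = 12 q \lambda^{2}, \quad
  \gamma = \frac{1}{52\sqrt{\Delta}}, \quad
  T = \left\lceil \frac{n \ln q}{\gamma} \right\rceil.
\]
A narrow step will have more than $K$ choices and a wide step more than $L$ choices.
Since $L = O(n^{2/5})$ and $T = O(n^{3/2})$, we may assume that $n$ is large enough to satisfy
\begin{equation}
\label{eq:large-n}
  \lambda \ge 4(m+2), \qquad L \le \sqrt{\Delta}/16, \qquad L + q \le \Delta/8, \qquad 4mT \le n^{3}.
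\end{equation}

\section{Selecting large regions via isoperimetry}
\label{sec:iso}

This section does not involve the game.
We first show that every small set has many vertices with several ways out.
We then use this fact to select a region for each obstacle.

\subsection{Vertices with several ways out}

\begin{lemma}
\label{lem:exits}
For every integer $k \ge 1$, there is $\delta_{k} \in (0,1)$, depending only on $k$ and $q$, with the following property.
Every $A \subseteq V$ with $|A| \le \delta_{k} q^{n}$ contains at least $|A|/\sqrt{\Delta}$ vertices $v$ with $\out_{A}(v) > k$.
\end{lemma}
\begin{proof}
It is enough to prove that
\begin{equation}
\label{eq:sqrt-sum}
  \sum_{v \in A} \sqrt{\out_{A}(v)} \ge (\sqrt{k}+1)\,|A|,
\end{equation}
because the vertices with $\out_{A}(v) \le k$ contribute at most $\sqrt{k}\,|A|$ in total, and every other vertex contributes at most $\sqrt{\Delta}$.
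Fix $\eta \in (0,1/2]$ such that $(\kappa/2)\sqrt{\ln(1/\eta)} \ge 2(\sqrt{k}+1)$, and let $\mu = |A|/q^{n}$.

For each coordinate, choose independently a uniformly random $2$-element subset of $\{0,\dots,q-1\}$.
The product $Q$ of these subsets induces a copy of $Q_{n}$.
Let $\alpha = |A \cap Q|/2^{n}$.
Each vertex lies in $Q$ with probability $(2/q)^{n}$, so $\E[\alpha] = \mu$.
Now pick $x$ and $y$ from $Q$ independently and uniformly.
The pairs $(x_{i},y_{i})$ are independent.
Each is a uniform pair of equal symbols with probability $1/2$, and a uniform pair of distinct symbols otherwise.
This is the distribution in Theorem~\ref{thm:sse} with $\rho = (q-2)/(2q-2)$, and hence $\E[\alpha^{2}] \le \mu^{1+\sigma}$.
We set $\delta_{k} = (\eta/2)^{1/\sigma}$. For $\mu \le \delta_{k}$, we then have
\[
  \E[\alpha \cdot \mathbf{1}_{\alpha \le \eta}] \ge \E[\alpha] - \E[\alpha^{2}]/\eta \ge \mu/2.
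\]

A vertex $v$ has at most $\out_{A}(v)$ neighbors in $Q \setminus A$.
Thus, whenever $\alpha \le \eta$, Theorem~\ref{thm:talagrand} applied inside $Q$ gives
$2^{-n} \sum_{v \in A \cap Q} \sqrt{\out_{A}(v)} \ge 2(\sqrt{k}+1)\alpha$.
(This is trivial for $\alpha = 0$.)
Taking expectations yields $q^{-n} \sum_{v \in A} \sqrt{\out_{A}(v)} \ge (\sqrt{k}+1)\mu$, which is \eqref{eq:sqrt-sum}.
\end{proof}

Let $\delta = \delta_{2K}/9$. This constant does not depend on $n$, so we may also assume that $\delta q^{n} \ge 3$.

Let $B \subseteq V$ be a set, which we think of as the obstacle. For $B \subseteq A \subseteq V$, we define
\begin{align*}
  I_{B}(A) &= B \cup \{v \in A \mid \out_{A}(v) \le K\}, \\
  \Phi_{B}(A) &= B \cup \{u \in A \mid \out_{I_{B}(A)}(u) \le L\}.
\end{align*}
In words, a narrow step leads out of $A$ from every vertex of $A \setminus I_{B}(A)$,
and a wide step leads out of $I_{B}(A)$ from every vertex of $A \setminus \Phi_{B}(A)$.
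Since $\out_{A}(v)$ does not increase when $A$ grows, we have the following.

\begin{observation}
\label{obs:monotone}
Both $I_{B}(A)$ and $\Phi_{B}(A)$ contain $B$ and are contained in $A$.
If $B \subseteq A \subseteq A'$, then $I_{B}(A) \subseteq I_{B}(A')$ and $\Phi_{B}(A) \subseteq \Phi_{B}(A')$.
\end{observation}

The main lemma of this section says that $\Phi_{B}$ removes a fraction of order $1/\sqrt{n}$ from a small set,
unless the obstacle itself makes up such a fraction.

\begin{lemma}
\label{lem:shrink}
If $B \subseteq A \subseteq V$ and $|A| \le \delta q^{n}$, then $|\Phi_{B}(A)| \le (1-2\gamma)|A| + |B|$.
\end{lemma}
\begin{proof}
Let $P = (A \setminus \Phi_{B}(A)) \cup B$.
Since $|P| = |A| - |\Phi_{B}(A)| + |B|$, we have to show that $|P| \ge 2\gamma|A|$.
Every $u \in A \setminus P$ belongs to $\Phi_{B}(A) \setminus B$ and therefore satisfies
\begin{equation}
\label{eq:few-out}
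  \out_{A}(u) \le \out_{I_{B}(A)}(u) \le L.
\end{equation}
We set aside two more sets of vertices:
\[
  Y = \{u \in A \mid |N(u) \cap B| \ge \Delta/4\},
  \qquad
  Z = \{x \in V \setminus A \mid |N(x) \cap A| \ge \Delta/8\}.
\]
Counting adjacent pairs in $Y \times B$ gives $|Y| \le 4|B| \le 4|P|$.
At least $|Z|\Delta/8$ edges join $Z$ to $A$.
The number of these edges is at most $\Delta|A|$, and by \eqref{eq:few-out} it is also at most $\Delta|P| + L|A|$.
Using \eqref{eq:large-n}, we obtain
\begin{equation}
\label{eq:holes}
  |Z| \le 8|A|
  \qquad \text{and} \qquad
  |Z| \le 8|P| + \frac{8L|A|}{\Delta} \le 8|P| + \frac{|A|}{2\sqrt{\Delta}}.
\end{equation}

\begin{claim}
\label{clm:squares}
Every $u \in A \setminus (P \cup Y)$ satisfies $\out_{A \cup Z}(u) \le 2K$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:squares}]
Let $J = (N(u) \cap I_{B}(A)) \setminus B$ and $F = N(u) \setminus (A \cup Z)$.
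By \eqref{eq:few-out} and $u \notin Y$, we have $|J| \ge 3\Delta/4 - L$.
Call a pair $(x,v) \in F \times J$ \emph{transversal} if $x$ and $v$ differ from $u$ in different coordinates.
For such a pair, let $y(x,v)$ be the vertex obtained from $u$ by making both changes.
This vertex is adjacent to $x$ and to $v$, and together with either of them it determines the other.
We count the transversal pairs with $y(x,v) \notin A$ in two ways.

Each $x \in F$ lies in at least $|J| - q \ge 5\Delta/8$ transversal pairs by \eqref{eq:large-n}.
Since $x \notin A \cup Z$, it has fewer than $\Delta/8$ neighbors in $A$.
So at least $\Delta/2$ of these pairs are counted.
On the other hand, each $v \in J$ belongs to $I_{B}(A) \setminus B$, and thus $\out_{A}(v) \le K$.
So $v$ lies in at most $K$ counted pairs.
It follows that $|F| \cdot \Delta/2 \le K|J| \le K\Delta$, that is, $|F| \le 2K$.
\end{proof}

By \eqref{eq:holes}, we have $|A \cup Z| \le 9|A| \le \delta_{2K} q^{n}$.
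Lemma~\ref{lem:exits} gives at least $|A|/\sqrt{\Delta}$ vertices $v \in A \cup Z$ with $\out_{A \cup Z}(v) > 2K$.
By Claim~\ref{clm:squares}, all of them lie in $P \cup Y \cup Z$. Hence
\[
  \frac{|A|}{\sqrt{\Delta}} \le |P| + |Y| + |Z| \le 13|P| + \frac{|A|}{2\sqrt{\Delta}},
\]
and so $|P| \ge |A|/(26\sqrt{\Delta}) = 2\gamma|A|$.
\end{proof}

\subsection{The region of an obstacle}

We now associate a small set $U \supseteq B$ with each small obstacle $B$.
Its complement is the region that takes the place of a maximum component of $\Hnq - B$.
It is essential that $U$ does not depend on the set $S$ that the robber is asked to leave.
The extremal choice of $U$ below is a variant of a standard way of extracting expanders (see, e.g., \cite{Krivelevich19}).

\begin{lemma}
\label{lem:region}
For every $B \subseteq V$ with $|B| \le \gamma\delta q^{n}/3$, there is a set $U = U(B)$ with $B \subseteq U \subseteq V$ and $|U| \le \delta q^{n}/3$
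that has the following property.
For every $S \subseteq V$ with $|S| \le 2\delta q^{n}/3$, there are sets
\[
  S \cup U = A_{0} \supseteq A_{1} \supseteq \dots \supseteq A_{T} = U
\]
such that $\Phi_{B}(A_{i}) \subseteq A_{i+1}$ for $0 \le i < T$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the family of all sets $A$ with $B \subseteq A \subseteq V$ and $|A| \le \delta q^{n}$. Note that $B \in \mathcal{A}$.
Choose $U \in \mathcal{A}$ to maximize
\[
  f(A) = |\Phi_{B}(A)| - (1-\gamma)|A|.
\]
Then $f(U) \ge f(B) = \gamma|B| \ge 0$, while Lemma~\ref{lem:shrink} gives $f(U) \le |B| - \gamma|U|$.
Thus $|U| \le |B|/\gamma \le \delta q^{n}/3$.

Consider any $A \in \mathcal{A}$ with $U \subseteq A$.
By Observation~\ref{obs:monotone}, $\Phi_{B}(U) \subseteq \Phi_{B}(A) \cap U$.
Together with $f(A) \le f(U)$, this gives
\begin{equation}
\label{eq:contract}
  |\Phi_{B}(A) \setminus U| \le |\Phi_{B}(A)| - |\Phi_{B}(U)| \le (1-\gamma)|A \setminus U|.
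\end{equation}
Given $S$, let $A_{0} = S \cup U$ and $A_{i+1} = \Phi_{B}(A_{i}) \cup U$.
These sets form a non-increasing sequence of supersets of $U$, and they belong to $\mathcal{A}$ because $|A_{0}| \le \delta q^{n}$.
By \eqref{eq:contract},
\[
  |A_{T} \setminus U| \le (1-\gamma)^{T} |A_{0}| \le e^{-\gamma T} \delta q^{n} \le \delta < 1.
\]
Therefore $A_{T} = U$.
\end{proof}

\section{Proof of the lower bound}
\label{sec:lower}

Here we establish \eqref{eq:lb}.
We first show that the robber can take wide and narrow steps in spite of the moving cops,
and then we combine these steps into a strategy.

\subsection{Avoiding the recently moved cops}

The robber keeps a set $M \subseteq V$ of \emph{marked} vertices, and whenever a cop moves, he adds its new vertex to $M$.
For $v \in V$, we define the potential
\[
  w_{M}(v) = \sum_{z \in M} \lambda^{2 - \dist(v,z)}.
\]
A marked vertex at distance at most $1$ from $v$ contributes at least $\lambda$, and any other marked vertex contributes at most~$1$.

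\begin{lemma}
\label{lem:potential}
Let $v \in V$ and $M \subseteq V$ with $|M| \le n^{3}$.
Let $M'$ be obtained from $M$ by adding at most $m$ vertices, all different from $v$.
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item If $w_{M}(v) \le \lambda/2$, then all but at most $L$ neighbors $x$ of $v$ satisfy $w_{M'}(x) \le m+2$.
  \label{itm:wide}
  \item If $w_{M}(v) \le m+2$, then all but at most $K$ neighbors $x$ of $v$ satisfy $w_{M'}(x) \le \lambda/2$.
  \label{itm:narrow}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W = w_{M}(v)$. In both cases, $W \le \lambda/2$ by \eqref{eq:large-n}.
For each coordinate $i$, let $s_{i}$ be the total contribution to $W$ of the vertices $z \in M$ with $z_{i} \ne v_{i}$.
Separating the vertices with $\dist(v,z) \le 22$ from the others, we get
\[
  \sum_{i=1}^{n} s_{i} = \sum_{z \in M} \dist(v,z) \, \lambda^{2-\dist(v,z)} \le 22W + n^{3} \cdot n \cdot \lambda^{-20} = 22W + 1.
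\]
Let $t > 0$. Call a coordinate $i$ \emph{blocked} if $\lambda s_{i} > t$,
or if $z_{i} \ne v_{i}$ for some $z \in M' \setminus M$ with $\dist(v,z) \le 2$.
The number of neighbors of $v$ that differ from $v$ in a blocked coordinate is at most
\begin{equation}
\label{eq:blocked}
  (q-1)\left(\frac{(22W+1)\lambda}{t} + 2m\right).
\end{equation}

Let $x$ be a neighbor of $v$ that differs from $v$ in an unblocked coordinate $i$.
For any $z \in V$, we have $\dist(x,z) = \dist(v,z)+1$ if $z_{i} = v_{i}$, and $\dist(x,z) \ge \dist(v,z)-1$ otherwise.
Hence $w_{M}(x) \le W/\lambda + \lambda s_{i} \le 1 + t$.
Next, let $z \in M' \setminus M$, so that $z \ne v$.
If $\dist(v,z) \le 2$, then $z_{i} = v_{i}$ and thus $\dist(x,z) \ge 2$.
If $\dist(v,z) \ge 3$, then again $\dist(x,z) \ge 2$.
So $z$ contributes at most $1$, and we conclude that $w_{M'}(x) \le 1 + t + m$.

(\ref{itm:wide})
Take $t = 1$. Then $1+t+m = m+2$, and \eqref{eq:blocked} is at most $(q-1)(11\lambda^{2} + \lambda + 2m) \le L$.

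(\ref{itm:narrow})
Take $t = \lambda/4$. Then $1+t+m \le \lambda/2$, and \eqref{eq:blocked} is at most $(q-1)(4(22m+45) + 2m) = K$.
\end{proof}

For $X \subseteq V$, we say that the game is \emph{$X$-safe} at the start or the end of a round if
every cop stands in $X \cup M$, and the vertex $u$ of the robber satisfies $u \notin N[X]$ and $w_{M}(u) \le \lambda/2$.
In this situation, all cops are at distance at least~$2$ from $u$.
In particular, their next move neither catches the robber nor marks $u$.

\begin{lemma}
\label{lem:two-rounds}
Let $X \subseteq V$, $B = N[X]$, and $B \subseteq A \subseteq V$.
Suppose that at the start of a round the game is $X$-safe, $|M| \le n^{3} - 2m$, and the robber is outside $\Phi_{B}(A)$.
Then he can get outside $A$ in at most two rounds, in such a way that the game is $X$-safe after each of them.
\end{lemma}
\begin{proof}
Let $u$ be the vertex of the robber. If $u \notin A$, then no round is needed.
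Otherwise $u \in A \setminus \Phi_{B}(A)$, and so $u$ has more than $L$ neighbors outside $I_{B}(A)$.
Let the cops move, and update $M$.
By Lemma~\ref{lem:potential}\,(\ref{itm:wide}), one of these neighbors, say $v$, satisfies $w_{M}(v) \le m+2 \le \lambda/2$.
The robber moves to $v$.
Since $B \subseteq I_{B}(A)$, we have $v \notin B$, and the game is $X$-safe.

If $v \notin A$, then he has reached his goal.
Otherwise $v \in A \setminus I_{B}(A)$, and so $v$ has more than $K$ neighbors outside $A$.
Let the cops move again, and update $M$.
By Lemma~\ref{lem:potential}\,(\ref{itm:narrow}), one of these neighbors, say $x$, satisfies $w_{M}(x) \le \lambda/2$.
The robber moves to $x$.
Since $B \subseteq A$, we have $x \notin B$, and the game is $X$-safe.
\end{proof}

\subsection{Constructing a strategy for the robber}

Since $\delta$ is a constant and $\gamma/(\Delta+1) = \Theta(n^{-3/2})$, the next lemma implies \eqref{eq:lb}.

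\begin{lemma}
\label{lem:strategy}
If there are at most $\gamma\delta q^{n}/(3(\Delta+1))$ cops, then the robber can evade them forever.
\end{lemma}
\begin{proof}
The robber divides the play into phases $1, 2, \dots$, each consisting of at least one and at most $2T$ rounds.
Let $X_{j}$ be the set of vertices occupied by the cops at the start of phase~$j$, and let $X_{0} = X_{1}$.
The set $B_{j} = N[X_{j}]$ has size at most $\gamma\delta q^{n}/3$, so Lemma~\ref{lem:region} provides a set $U_{j} = U(B_{j})$.
The robber ensures that the following hold at the start of each phase~$j$.
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item[(a)] The set $M$ consists of the vertices to which a cop moved during phase $j-1$, with $M = \emptyset$ for $j=1$. In particular, $|M| \le 2mT$.
  \item[(b)] His vertex $u$ satisfies $u \notin U_{j-1}$ and $w_{M}(u) \le \lambda/2$.
\end{enumerate}
For $j = 1$, he achieves this by starting at any vertex outside $U_{0}$.

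Suppose that (a) and (b) hold at the start of phase~$j$.
By (a), every cop stands in $X_{j-1} \cup M$.
Since $B_{j-1} \subseteq U_{j-1}$, it follows from (b) that the game is $X_{j-1}$-safe.
The robber now sees $X_{j}$ and sets $S = U_{j} \cup \{u\}$.
Then $|S| \le \delta q^{n}/3 + 1 \le 2\delta q^{n}/3$.
Let $A_{0} \supseteq \dots \supseteq A_{T} = U_{j-1}$ be the sets given by Lemma~\ref{lem:region} for $B_{j-1}$ and $S$.

At first, the robber is outside $A_{T}$.
Whenever he is outside $A_{i+1}$, he is also outside $\Phi_{B_{j-1}}(A_{i})$.
So he can apply Lemma~\ref{lem:two-rounds} with $X = X_{j-1}$ and $A = A_{i}$ for $i = T-1, \dots, 0$ in turn.
The condition on $|M|$ is met each time, as $|M| \le 2mT + 2m(T-1) \le n^{3} - 2m$ by \eqref{eq:large-n}.
After these $T$ applications, phase~$j$ ends.
It has lasted at most $2T$ rounds, and the game has remained $X_{j-1}$-safe, so the robber has not been caught.
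He is now outside $A_{0} \supseteq U_{j} \cup \{u\}$.
In particular, he has left $u$, and thus the phase has lasted at least one round.

Finally, he removes from $M$ the vertices to which no cop moved during phase~$j$.
This does not increase the potential, and so (a) and (b) hold at the start of phase $j+1$.
As there are infinitely many phases and each contains a round, the robber is never caught.
\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

It remains to establish \eqref{eq:ub}.
For an integer $i$, let $V_{i}$ be the set of vertices with exactly $i$ nonzero coordinates, which we call the \emph{$i$th layer}.
Every edge lies inside a layer or joins two consecutive layers.
By Stirling's formula,
\[
  \ell = \max_{i} |V_{i}| = \max_{0 \le i \le n} \binom{n}{i}(q-1)^{i} = O(q^{n}/\sqrt{n}).
\]
We dominate each layer by using the cosets of a Hamming code.

\begin{lemma}
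\label{lem:dominate}
Each layer $V_{i}$ is dominated by a set $D_{i}$ with $|D_{i}| \le 6\ell/(n+1)$.
\end{lemma}
\begin{proof}
Let $r$ be the largest integer with $2^{r} \le n+1$, and let $a_{1}, \dots, a_{2^{r}-1}$ be the nonzero vectors of $\F_{2}^{r}$.
For $x \in V$, let $\varphi(x)$ be the sum of the vectors $a_{j}$ with $j \le 2^{r}-1$ and $x_{j} \ne 0$.
Let $a \in \F_{2}^{r}$.
If $\varphi(x) \ne a$, then $\varphi(x) + a = a_{j}$ for some $j$.
Changing $x_{j}$ from zero to a nonzero symbol, or conversely, gives a neighbor of $x$ in $\varphi^{-1}(a)$.
Thus $\varphi^{-1}(a) \cap (V_{i-1} \cup V_{i} \cup V_{i+1})$ dominates $V_{i}$ for every $a$.
These $2^{r}$ sets are disjoint, so one of them has size at most $3\ell/2^{r} \le 6\ell/(n+1)$.
\end{proof}

\begin{lemma}
\label{lem:sweep}
$c_{1}(\Hnq) \le 12\ell/(n+1)$.
\end{lemma}
\begin{proof}
We use two teams of $\lfloor 6\ell/(n+1) \rfloor$ cops each.
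If the robber is adjacent to a cop at the start of a round, that cop catches him.
Suppose that he is never caught.
We show by induction on $i = 0, \dots, n$ that the cops can reach the start of a round in which
one team occupies $D_{i}$ and the robber is in a layer of index greater than $i$.
For $i = n$, this is a contradiction.

For $i = 0$, one team starts on $D_{0}$, and so the robber cannot start in $V_{0}$.
Assume that the statement holds for some $i < n$.
The team on $D_{i}$ stays there, while the other team walks to $D_{i+1}$, one move per round.
The robber cannot enter $V_{i}$ in the meantime, and hence he stays in the layers of index greater than $i$.
At the start of the first round in which $D_{i+1}$ is occupied, he cannot be in $V_{i+1}$ either.
This proves the statement for $i+1$.
\end{proof}

Lemma~\ref{lem:sweep} gives \eqref{eq:ub} and completes the proof of Theorem~\ref{thm:main}.

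\section{Concluding remarks}
\label{sec:conclusion}

We have determined the order of the lazy cop number of hypercubes and Hamming graphs
by turning a bramble of large components into a strategy for a slow robber.
The proof of Lemma~\ref{lem:potential} places no restriction on where the new marks appear, except that they avoid the robber.
Hence the lower bound remains true if each moving cop may jump to any vertex not occupied by the robber,
as long as a capture has to be made along an edge.

We did not optimize the constants, and those in our two bounds are far apart.
It remains open whether $c_{1}(Q_{n}) \cdot n^{3/2}/2^{n}$ converges, and if so, to what value.
Another question is how $c_{m}(Q_{n})$ decreases when $m$ grows with $n$,
from order $2^{n}/n^{3/2}$ for fixed $m$ to order $n$ for $m \ge (n+1)/2$.

\end{document}
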